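\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,enumitem}
\usepackage[letterpaper,margin=1.02in]{geometry}
\usepackage{hyperref}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\TC}{\operatorname{TC}}
\newcommand{\MTC}{\operatorname{MTC}}
\newcommand{\secat}{\operatorname{secat}}
\newcommand{\relcat}{\operatorname{relcat}}
\newcommand{\msecat}{\operatorname{Msecat}}
\newcommand{\mrelcat}{\operatorname{Mrelcat}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cof}{\operatorname{cofib}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\id}{\mathrm{id}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
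\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Euler vectors and sectional category]{Euler vectors, self-intersection, and rational sectional category without simple connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55M30; Secondary 55P62, 55P91, 55S40}
\keywords{Sectional category, relative category, topological complexity, fibrewise rationalization, self-intersection}

\begin{document}
\begin{abstract}
For $n\geq2$, we prove that the rationalized $(n+1)$-fold fibrewise join of a map has a relative section exactly when one chain-level class vanishes. The map need only have non-empty homotopy fibres. No retraction, simple connectivity or finite type is assumed, and the theorem holds equivariantly and for diagrams of spaces. The section is the zero of an averaged Euler vector field. A self-intersection formula with local coefficients then removes the word ``relative'' for all inclusions of closed manifolds and for the diagonals of all finite complexes. In particular, from the value two onwards, rational topological complexity equals its module and monoidal versions and is additive, whatever the fundamental group.
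\end{abstract}
\maketitle

\section{Introduction}

A map $f:B\to Y$ has sectional category at most $n$ when its $(n+1)$-fold fibrewise join has a section \cite{Schwarz}. Replacing each fibre of the join by its rational chains gives a linear problem. When does a solution of the linear problem produce a rational section?

For the base point of a simply connected space of finite type, it always does. This is Hess's theorem \cite{Hess}, on which the rational Ganea formula and the product formula rest \cite{Jessup,FHL}. Parent recently extended Hess's construction to maps with a homotopy retraction. He characterized their relative category by a module obstruction and settled topological complexity for simply connected Poincar\'e duality spaces \cite{ParentI}. In \cite{ParentII} he isolated the role of a derived self-intersection formula, and proved equality of the module, sectional and relative invariants under four hypotheses, one of which is that the map be a smooth section.

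These proofs take place in a minimal Sullivan model and use its word length. They therefore require simple connectivity, finite type and a retraction. Many configuration spaces of interest in motion planning have large fundamental groups, of which a Sullivan model sees only a nilpotent completion \cite{FHTII}. We give an argument that uses no model.

For $n\geq2$ the fibres of the join are simply connected, whatever $B$ and $Y$ may be, so they can be rationalized. Following the fibrewise approach of \cite{SS,SST}, we define $\secat_0(f)$ and $\relcat_0(f)$ by sections and relative sections of the resulting fibration. Their linear versions $\msecat(f)$ and $\mrelcat(f)$ are defined by the powers of a class $e$ with local coefficients; see Section~\ref{sec:prelim}. Since we rationalize only for $n\geq2$, the first two invariants are at least two by convention. Put $m^+=\max\{2,m\}$.

\begin{maintheorem}[The relative theorem]\label{thm:A}
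Let $f:B\to Y$ be a map of spaces with non-empty homotopy fibres. More generally, let $f$ be any diagram of non-empty spaces; this includes maps of $G$-spaces, for $G$ compact Lie, with non-empty homotopy fibres on all fixed sets. Then
\[
 \relcat_0(f)=\mrelcat(f)^+,
\]
including the value $\infty$. Consequently
\[
 \msecat(f)^+\leq\secat_0(f)\leq\relcat_0(f)\leq(\msecat(f)+1)^+.
\]
\end{maintheorem}

The outer terms can differ. They agree in three geometric situations.

\begin{maintheorem}[Three sufficient conditions]\label{thm:B}
For $f$ as in Theorem~\ref{thm:A}, the equality
\[
 \msecat(f)^+=\secat_0(f)=\relcat_0(f)
\]
holds in each of the following cases.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*,itemsep=2pt]
\item $f$ is a smooth embedding of closed manifolds or, more generally, the inclusion of a smooth subbundle in a smooth bundle, both with closed fibres.
\item $f:B\to B\times F$ is the graph of a map from any space $B$ to a connected finite complex $F$.
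\item $f$ is the inclusion of a fixed point in a $G$-CW complex whose fixed sets are all connected, for a compact Lie group $G$.
\end{enumerate}
\end{maintheorem}

Case (1) extends \cite[Theorem~B(3)]{ParentII} from sections to arbitrary submanifolds, with no condition on fundamental groups. It includes the fibrewise diagonals that define parametrized topological complexity of such bundles. Case (3) is Hess's theorem for equivariant Lusternik--Schnirelmann category \cite{CG}. Case (2) includes the diagonals $\Delta_r:X\to X^r$ of a finite complex. Write
\[
 \TC_{r,0}(X)=\secat_0(\Delta_r),\qquad \TC^M_{r,0}(X)=\relcat_0(\Delta_r),\qquad \MTC_r(X)=\msecat(\Delta_r).
\]
The middle invariant is the rational form of monoidal topological complexity \cite{CGV}.

\begin{maincorollary}[Topological complexity]\label{cor:C}
Let $X$ and $X'$ be connected finite complexes, with arbitrary fundamental groups, and let $r\geq2$.
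\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*,itemsep=2pt]
\item $\TC_{r,0}(X)=\TC^M_{r,0}(X)=\MTC_r(X)^+$. For $r=2$ this is also the rational symmetrized topological complexity.
\item If $\MTC_r(X),\MTC_r(X')\geq2$, then $\TC_{r,0}(X\times X')=\TC_{r,0}(X)+\TC_{r,0}(X')$.
\item If $X$ and $X'$ are closed oriented manifolds and there is a map $X\to X'$ of non-zero degree, then $\TC_{r,0}(X)\geq\TC_{r,0}(X')$.
\end{enumerate}
\end{maincorollary}

The proof of Theorem~\ref{thm:A} imitates the Riemannian centre of mass \cite{Karcher}. A linear section is a measure of total mass one on each fibre of the join. To a pair of points $x,x'$ of a fibre we attach a tangent vector at $x'$ that lifts the homology class $[x']-[x]$. Integrating in $x$ gives a vector field, which acts on Whitehead brackets of length $j$ as multiplication by $j$. Its linearization is thus invertible over $\Q$, and its zero is the section. The tangent vectors exist on all but one cell of the space of pairs. The relative condition is what allows us to avoid that cell.

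Section~\ref{sec:euler} constructs the vectors and Section~\ref{sec:centre} proves Theorem~\ref{thm:A}. Section~\ref{sec:self} proves Theorem~\ref{thm:B}, by adapting Parent's use of self-intersection. Section~\ref{sec:TC} proves Corollary~\ref{cor:C}, and Section~\ref{sec:limits} records what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Diagrams and local systems}

All constructions are homotopy invariant and are made in $\infty$-categories \cite{Lurie}. Complexes are over $\Q$ and homologically graded; $\Hom$ and $\otimes$ are derived.

Fix a small $\infty$-category $Y$. A \emph{diagram} is a functor $y\mapsto Z_y$ from $Y$ to spaces. We use the same letter $Z$ for its category of elements. Products, joins and pushouts of diagrams are formed objectwise, and a \emph{section} of $Z$ is a point of its limit. There are two main examples.
\begin{itemize}[leftmargin=*]
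\item If $Y$ is a space, a diagram is a map $Z\to Y$ with homotopy fibres $Z_y$. The reader may keep to this case throughout.
\item A $G$-map $Z\to W$ defines a diagram on the opposite of the category of $G$-maps $y:G/H\to W$. Its value at $y$ is the homotopy fibre of $Z^H\to W^H$. By Elmendorf's theorem \cite{Elmendorf}, its sections are the equivariant homotopy sections.
\end{itemize}

A \emph{local system} $\cL$ on $Z$ is a functor from $Z$ to complexes. Its limit is $\Gamma(Z;\cL)$, and a \emph{section} of $\cL$ is a point of $\Omega^\infty\Gamma(Z;\cL)$. In the second example $\Gamma$ computes Bredon cohomology with local coefficients. For a map of diagrams $j:Z'\to Z$, restriction $j^*$ has a left adjoint $j_!$, given by homology of the homotopy fibres. It satisfies base change and the projection formula. The fibre of restriction from $Z$ to $Z'$ is
\[
 \Gamma(Z,Z';\cL)=\Hom\bigl(\cof(j_!\Q\to\Q),\cL\bigr).
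\]
We omit pullbacks from the notation when no confusion can arise.

\begin{lemma}[Extension]\label{lem:ext}
Suppose that $\cof(j_!\Q\to\Q)$ has homology in degrees $\geq r$. This holds, for example, if each $Z_y$ is obtained from $Z'_y$ by attaching cells of dimension $\geq r$. Let $\cM\to\cM'$ be a map of local systems on $Z$ whose fibre $\cL$ has homology in degrees $\leq r-2$. Given a section of $\cM'$ over $Z$ and a lift to $\cM$ over $Z'$, the space of extensions of the lift to $Z$ is contractible.
\end{lemma}
\begin{proof}
The fibre of $\Gamma(Z;\cM)\to\Gamma(Z;\cM')\times_{\Gamma(Z';\cM')}\Gamma(Z';\cM)$ is $\Gamma(Z,Z';\cL)$. Its homology lies in degrees $\leq-2$, so the map is an equivalence on $\Omega^\infty$.
\end{proof}

\subsection{The four invariants}

Let $f:B\to Y$ be a diagram with non-empty values, and let $n\geq2$. Let $E$ be the $(n+1)$-fold join of $B$, and $\alpha:B\to E$ the inclusion of the zeroth factor. Each $E_y$ is $(n-1)$-connected. Let $E^\Q$ be the objectwise rationalization. Put
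\[
 C=\cof(f_!\Q\to\Q),\qquad e:\Q\to C,\qquad
 \bar e^{\,m}=\id_C\otimes e^{m-1}:C\to C^{\otimes m},
\]
where $e^m$ denotes the $m$th tensor power. Thus $\bar e^{\,m}\in H_0\Gamma(Y,B;C^{\otimes m})$ maps to $e^m\in H_0\Gamma(Y;C^{\otimes m})$. These are chain-level forms of the Euler classes of Klein and Williams \cite{KW}.

\begin{definition}
The invariant $\secat_0(f)$ is the least $n\geq2$ for which $E^\Q$ has a section $s$. The invariant $\relcat_0(f)$ is the least $n\geq2$ for which $s$ can be chosen with a homotopy $f^*s\simeq\alpha$; we then call $s$ a \emph{relative section}. The invariants $\msecat(f)$ and $\mrelcat(f)$ are the least $n\geq0$ with $e^{n+1}=0$ and $\bar e^{\,n+1}=0$, respectively.
\end{definition}

For simply connected spaces of finite type, $\secat_0(f)=\secat(f_\Q)^+$ and $\relcat_0(f)=\relcat(f_\Q)^+$, with relative category as in \cite{DEH}. By the Eilenberg--Moore theorem, $\msecat$ is then the invariant of \cite{FGKV}. We will not need these comparisons in the proofs.

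Let $H$ be the local system $y\mapsto C_*(E_y;\Q)$. The functor $P\mapsto\cof(C_*P\to\Q)$ carries joins to tensor products. Hence
\[
 H\longrightarrow\Q\xrightarrow{\,e^{n+1}\,}C^{\otimes(n+1)}
\]
is a cofibre sequence, and $\alpha$ induces $\bar e^{\,n+1}$ on cofibres. It follows that $e^{n+1}=0$ exactly when $H$ has a section $\mu$ of augmentation one. Likewise, $\bar e^{\,n+1}=0$ exactly when there is a section $\mu$ of $H$ with a homotopy
\begin{equation}\label{eq:measure}
 f^*\mu\simeq[\alpha].
\end{equation}
We call such a $\mu$ a \emph{relative measure}. A section $s$ of $E^\Q$ gives $\mu=[s]$, and $e^m=0$ implies $\bar e^{\,m+1}=0$. Therefore
\begin{equation}\label{eq:easy}
 \msecat^+\leq\secat_0\leq\relcat_0,\qquad
 \mrelcat^+\leq\relcat_0,\qquad \mrelcat\leq\msecat+1.
\end{equation}

Measures integrate. If $\cL$ is a local system on a diagram $Z$, a section $w$ of $\cL$ over $E\times Z$ is the same as a map $H\to\cL$ over $Z$. Composing with $\mu$ gives a section $\int w\,d\mu$ of $\cL$ over $Z$. This operation is natural in $Z$ and $\cL$.

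\section{Euler vectors on an iterated join}\label{sec:euler}

This section concerns a single non-empty space $P$ and its join $E(P)=P^{*(n+1)}$, with $n\geq2$. Everything is natural in $P$, and so will apply to diagrams.

\subsection{The tangent complex}

For a simply connected pointed space $(Z,z)$, let $K(Z,z)$ be the reduced rational chains on $\Omega_zZ$. Let
\[
 \sigma:\Sigma K(Z,z)\longrightarrow\widetilde C_*(Z)
\]
be the homology suspension, where $\widetilde C_*(Z)$ is the fibre of the augmentation. It annihilates Pontryagin products of positive-degree classes. If $Z$ is $(n-1)$-connected, then $\Sigma\Omega Z\to Z$ has the $(2n-2)$-connected fibre $\Omega Z*\Omega Z$ \cite{Ganea}. The fibre of $\sigma$ then has homology in degrees $\geq2n-1$.

Put $L=\pi_*(\Omega_zZ)\otimes\Q$. By the theorem of Milnor and Moore \cite[Appendix]{MM}, the homology of $K$ is the augmentation ideal $U^+L$ of the enveloping algebra. Symmetrization identifies it with $\bigoplus_{j\geq1}\operatorname{Sym}^jL$. The map $\omega\mapsto\omega^2$ on loops induces a natural endomorphism $\psi$ of $K$, which acts on the $j$th summand by $2^j$. Define
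\[
 T(Z,z)=\Sigma\lim_N\cof\bigl((\psi-2)^N:K\to K\bigr),\qquad \pr:\Sigma K\to T.
\]
Each term of the tower has homology $L\oplus\Sigma L$. The transition maps are the identity on the first summand and zero on the second. So there is a natural isomorphism
\begin{equation}\label{eq:T}
 H_jT(Z,z)\cong\pi_j(Z,z)\otimes\Q,
\end{equation}
and $\pr$ induces the projection of $U^+L$ onto $L$ along $\bigoplus_{j\geq2}\operatorname{Sym}^jL\subset(U^+L)^2$.

As $z$ varies, $K$ and $T$ form local systems on $Z$. The monodromy of $K$ is conjugation of loops. Since $\pr$ is natural, the monodromy of $T$ on homology is the adjoint action of $UL$ on $L$.

\subsection{A natural family of vectors}

The join $E(P)$ is built from one cell $\Delta^{|S|-1}\times P^S$ for each non-empty $S\subset\{0,\dots,n\}$. Let $E'(P)$ be the union of the cells with $|S|\leq n$, so that
\[
 E(P)=E'(P)\cup(\Delta^n\times P^{n+1}).
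\]
Define a space of pairs by
\begin{equation}\label{eq:D}
 D(P)=\bigl(E'(P)\times E(P)\bigr)\cup(\Delta^n\times P^{n+1}).
\end{equation}
Here a point $(t,p_0,\dots,p_n)$ with $t\in\partial\Delta^n$ is attached to the pair consisting of its image in $E'(P)$ and the vertex $\alpha(p_0)$. There are maps $x,x':D(P)\to E(P)$. On the first piece they are the projections. On the second they are the characteristic map and $\alpha(p_0)$. Thus $x'$ is arbitrary unless $x$ lies in the top cell, in which case $x'$ is a vertex.

\begin{lemma}[Euler vectors]\label{lem:vector}
There is a section $\tilde v$ of $x'^*\Sigma K$ over $D(P)$, with a homotopy $\sigma\tilde v\simeq[x']-[x]$, both natural in $P$. It has a natural nullhomotopy along $P\to D(P)$, $p\mapsto(\alpha p,\alpha p)$.
\end{lemma}
\begin{proof}
We use the method of acyclic models. Let $\widetilde D(P)\to D(P)$ have as fibre the space of lifts of $[x']-[x]$ through
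\[
 \sigma:\Sigma K(E(P),x')\to\widetilde C_*(E(P)).
\]
This is a map of functors of $P$, and its fibres are $(2n-2)$-connected. We need a natural section.

The functor $D$ is built from cells $\Delta^j\times P^I$, with $I$ finite and non-empty, and $j\leq2n-1$. Indeed, the cells of $E'\times E$ have $j\leq(n-1)+n$, and the last cell has $j=n$. By the Yoneda lemma, a natural map from $\Delta^j\times P^I$ to a functor $\Phi$ is a map $\Delta^j\to\Phi(I)$. The obstruction to extending a natural section over this cell therefore lies in $\pi_{j-1}$ of a fibre of $\widetilde D(I)\to D(I)$. That group is zero.

By the Yoneda lemma again, natural sections of $\Sigma K$ along $P\to D(P)$ are computed at the one-point space. Its join is contractible, so they form a contractible space.
\end{proof}

Fix $\tilde v$ and put $v=\pr\tilde v$, a section of $x'^*T$. We call the nullhomotopy of $v$ along $P$ \emph{canonical}.

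\subsection{The linearization}

A section of a local system $\cL$ on $Z$, with a nullhomotopy at $z$, has a \emph{linearization} $\pi_j(Z,z)\to H_j(\cL_z)$ for $j\geq2$. It is obtained by pulling the section back to a sphere and using $\Gamma(S^j,*;\cL)\simeq\Sigma^{-j}\cL_z$. It is natural in $Z$ and $\cL$.

For $p\in P$, let $v_p$ be the restriction of $v$ to $\{\alpha p\}\times E(P)$. This is a section of $T$ over $E(P)$, canonically null at $\alpha p$. By \eqref{eq:T}, its linearization is an endomorphism $\Theta$ of $L=\pi_*(\Omega_{\alpha p}E(P))\otimes\Q$.

\begin{lemma}\label{lem:theta}
The map $\Theta$ is an automorphism.
\end{lemma}
\begin{proof}
\emph{Step 1: $\Theta$ is a derivation.}
Write $z=\alpha p$. The section and its nullhomotopy form a map of local systems $\cof(z_!\Q\to\Q)\to T$. The value of the source at $z$ is $\Sigma K$, with monodromy given by multiplication of loops. On homology we obtain a $UL$-linear map $\delta:U^+L\to L$, for left multiplication on the source and the adjoint action on the target. Its restriction to $L$ is $\Theta$. Hence
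\[
 \Theta[a,b]=\delta\bigl(ab-(-1)^{|a||b|}ba\bigr)
 =[a,\Theta b]-(-1)^{|a||b|}[b,\Theta a]=[\Theta a,b]+[a,\Theta b].
\]

\emph{Step 2: the action on indecomposables.}
The linearization of $x'\mapsto[x']-[z]$ is the Hurewicz map $\sigma|_L$. By Lemma~\ref{lem:vector}, the linearization $\widetilde\Theta:L\to U^+L$ of $\tilde v_p$ satisfies $\sigma\widetilde\Theta=\sigma|_L$. Now $\Theta=\pr\widetilde\Theta$, and $\sigma$ annihilates the kernel of $\pr$. So $\sigma\Theta=\sigma|_L$. The space $E(P)$ is a simply connected suspension, hence rationally a wedge of spheres, and the kernel of $\sigma|_L$ is $[L,L]$. Thus $\Theta$ induces the identity on $L/[L,L]$.

\emph{Step 3: invertibility.}
By the first two steps, $\Theta$ acts on the $j$th quotient of the lower central series as multiplication by $j$. Since $L$ is positively graded, this series is finite in each degree.
\end{proof}

\section{Centres of mass and the relative theorem}\label{sec:centre}

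Fix a diagram $f:B\to Y$ with non-empty values, an integer $n\geq2$ and a relative measure $\mu$. Apply Section~\ref{sec:euler} objectwise, and write $E$, $E'$ and $D$ for the resulting diagrams. We construct a relative section of $E^\Q$, one Postnikov stage at a time.

\subsection{Postnikov stages}

Let $E^k$ be the objectwise $k$th Postnikov stage of $E^\Q$, and let $T^k$ be the tangent system on $E^k$. By \eqref{eq:T}, $T^k$ has homology in degrees $\leq k$. Define $D^k$ by replacing the factor $E$ in \eqref{eq:D} by $E^k$:
\[
 D^k=(E'\times E^k)\cup(\Delta^n\times B^{n+1}),\qquad x':D^k\to E^k.
\]
The map $D\to D^k$ is a cobase change of $E'\times E\to E'\times E^k$. The latter satisfies the hypothesis of Lemma~\ref{lem:ext} with $r=k+2$. So the image of $v$ in $T^k$ extends uniquely to a section $v^k$ of $x'^*T^k$ over $D^k$. By uniqueness, $v^{k+1}$ lifts the pullback of $v^k$. The canonical nullhomotopies along $B$ are compatible with these lifts.

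\subsection{Balanced sections}

Let $\rho$ be a section of $E^k$ with a homotopy $f^*\rho\simeq\alpha$. It determines a map
\[
 \lambda_\rho:E\longrightarrow D^k,
\]
equal to $(\id,\rho)$ on $E'$ and to the identity on $\Delta^n\times B^{n+1}$. The two pieces are glued by the given homotopy, evaluated at $p_0$. This step is impossible for a section that is not relative.

The composite $x'\lambda_\rho$ is $E\to Y\xrightarrow{\rho}E^k$. Hence $\lambda_\rho^*v^k$ is a section over $E$ of a system pulled back from $Y$, and we can put
\[
 V(\rho)=\int\lambda_\rho^*v^k\,d\mu,\qquad\text{a section of $\rho^*T^k$ over $Y$.}
\]
By \eqref{eq:measure}, $f^*V(\rho)$ is the section $p\mapsto v^k(\alpha p,\alpha p)$. It therefore has a canonical nullhomotopy.

\begin{definition}
A \emph{balanced section} of $E^k$ is a relative section $\rho$ together with a nullhomotopy of $V(\rho)$ that extends the canonical one over $B$.
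\end{definition}

\begin{proposition}\label{prop:step}
For $k\geq1$, every balanced section of $E^k$ lifts to a balanced section of $E^{k+1}$.
\end{proposition}
\begin{proof}
Let $\rho$ be balanced, and let $F$ be the pullback of $E^{k+1}\to E^k$ along $\rho$. Its values are Eilenberg--Mac Lane spaces $K(\pi_y,k+1)$, where $\pi_y=\pi_{k+1}(E_y)\otimes\Q$. The map $\alpha$ and the homotopy $f^*\rho\simeq\alpha$ give a section $\beta$ of $F$ over $B$.

Over $F$ there is a fibre sequence of local systems
\[
 \Pi\longrightarrow T^{k+1}\longrightarrow\rho^*T^k .
\]
By \eqref{eq:T}, $\Pi$ is $\pi_y$ placed in degree $k+1$. It is pulled back from $Y$, because each $F_y$ is simply connected.

\emph{Step 1: Euler vectors for all lifts of $\rho$.}
Put
\[
 N=(E'\times F)\cup(\Delta^n\times B^{n+1}),
\]
where the second piece is attached using $\beta(p_0)$. There are evident maps $N\to D^{k+1}$ and $N\to E\times F$. The two composites
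\[
 N\to D^{k+1}\to D^k,\qquad N\to E\times F\to E\xrightarrow{\lambda_\rho}D^k
\]
agree. So $v^{k+1}$ gives a lift to $T^{k+1}$, over $N$, of the section $\lambda_\rho^*v^k$ of $\rho^*T^k$ over $E\times F$.

The map $N\to E\times F$ is a cobase change of the pushout product of $\partial\Delta^n\to\Delta^n$ with
\[
 (\id,\beta(p_0)):B^{n+1}\longrightarrow B^{n+1}\times F.
\]
Each $F_y$ is $k$-connected. Objectwise, $N\to E\times F$ therefore attaches cells of dimension at least $n+k+1\geq k+3$. By Lemma~\ref{lem:ext}, the lift extends to a section $w$ of $T^{k+1}$ over $E\times F$.

\emph{Step 2: the averaged field.}
The section $W=\int w\,d\mu$ of $T^{k+1}$ over $F$ lifts the pullback of $V(\rho)$. Together with the chosen nullhomotopy of $V(\rho)$, it defines a section of $\Pi$ over $F$. This is a map of diagrams
\[
 u:F\longrightarrow\Omega^\infty\Pi .
\]
By \eqref{eq:measure}, $\beta^*W$ is the section $p\mapsto w(\alpha p,\beta p)$. Since $\alpha p\in E'$, this is $v^{k+1}(\alpha p,\alpha p)$. Its canonical nullhomotopy lifts that of $f^*V(\rho)$, which is the restriction of the chosen one. We obtain a nullhomotopy of $u\beta$.

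\emph{Step 3: $u$ is an equivalence.}
Fix $y$ and choose $p\in B_y$. Then $\mu_y\simeq[\alpha p]$ by \eqref{eq:measure}. Hence $W$ restricts on $F_y$ to $v^{k+1}(\alpha p,-)$. Both $F_y\to E^{k+1}_y$ and $\Pi\to T^{k+1}$ induce isomorphisms in degree $k+1$. By naturality of linearization, $u_y$ induces on $\pi_{k+1}$ the map $\Theta$ of Lemma~\ref{lem:theta}. It is thus an equivalence of Eilenberg--Mac Lane spaces.

\emph{Step 4: the zero of $u$.}
By Step~3, the space of sections $\rho'$ of $F$ with a nullhomotopy of $u\rho'$ is contractible, both over $Y$ and over $B$. Choose such a section over $Y$. Its restriction to $B$ is then identified with $\beta$, compatibly with the nullhomotopy of Step~2. So $\rho'$ is a relative section of $E^{k+1}$ lifting $\rho$.

The map $\lambda_{\rho'}$ factors through a map $E\to N$ whose composite to $E\times F$ is $(\id,\rho')$. Hence $V(\rho')\simeq\rho'^*W$. The nullhomotopy of $u\rho'$ is a nullhomotopy of $V(\rho')$ lifting that of $V(\rho)$. Over $B$ it is the canonical one. Thus $\rho'$ is balanced.
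\end{proof}

\subsection{Proof of the relative theorem}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Suppose that $n\geq2$ and $\mrelcat(f)\leq n$, and choose a relative measure. The diagram $E^1$ is terminal and $T^1=0$, so $E^1$ has a balanced section. Proposition~\ref{prop:step} gives a compatible tower of relative sections of the $E^k$. Its limit is a relative section of $E^\Q=\lim_kE^k$. Hence $\relcat_0(f)\leq\mrelcat(f)^+$. The other assertions follow from \eqref{eq:easy}.
\end{proof}

\section{Self-intersection and equality of the invariants}\label{sec:self}

By Theorem~\ref{thm:A}, it remains to pass from $e^m=0$ to $\bar e^{\,m}=0$. This is a linear problem. Until Section~\ref{subsec:proofB}, $f:B\to Y$ is a map of spaces.

\subsection{The criterion}

The following is a counterpart, for local systems and arbitrary maps, of the formula in \cite[Theorem~A]{ParentII}.

\begin{definition}
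The map $f$ has \emph{scalar self-intersection} if the restriction
\[
 \res:\Gamma(Y;f_!\cE)\longrightarrow\Gamma(B;f^*f_!\cE)
\]
factors through the unit $\Gamma(B;\cE)\to\Gamma(B;f^*f_!\cE)$, as a natural transformation of functors of the local system $\cE$ on $B$.
\end{definition}

\begin{proposition}\label{prop:criterion}
If $f$ has scalar self-intersection and $m\geq2$, then $e^m=0$ implies $\bar e^{\,m}=0$.
\end{proposition}
\begin{proof}
\emph{Step 1: restriction is null.}
The unit $\eta:\Q\to f^*f_!\Q$ splits the augmentation. So $f^*e=0$, and the map $f^*\Sigma^{-1}C\to f^*f_!\Q$ has a retraction $q$ with $q\eta\simeq0$. For $\cL$ on $Y$, the projection formula identifies $f_!\Q\otimes\cL$ with $f_!f^*\cL$, and $\eta\otimes\id$ with the unit of $f^*\cL$. Restriction on $\Gamma(Y;\Sigma^{-1}C\otimes\cL)$ is the composite of the map to $\Gamma(Y;f_!\Q\otimes\cL)$, restriction there, and $q\otimes\id$. By hypothesis it is null, naturally in $\cL$.

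\emph{Step 2: a natural splitting.}
In the fibre sequence
\[
 \Gamma(Y,B;C\otimes\cL)\longrightarrow\Gamma(Y;C\otimes\cL)\longrightarrow\Gamma(B;f^*(C\otimes\cL)),
\]
the first map therefore has a section $s$ natural in $\cL$. Take $\cL=\Q$. The class $\id_C$ maps to $e$, so $s(e)=\id_C+\partial z$ for some $z\in H_1\Gamma(B;f^*C)$. Naturality along $e^{m-1}:\Q\to C^{\otimes(m-1)}$ gives
\[
 s(e^m)=\bar e^{\,m}+\partial(z\otimes f^*e^{m-1})=\bar e^{\,m},
\]
since $f^*e=0$ and $m\geq2$.
\end{proof}

\subsection{Submanifolds}

\begin{proposition}\label{prop:submanifold}
Let $Y\to X$ be a smooth bundle with closed fibres, and let $B\subset Y$ be a smooth subbundle with closed fibres. The inclusion $f$ has scalar self-intersection.
\end{proposition}
\begin{proof}
Let $\omega$ be the orientation system of the normal bundle, placed in degree minus the codimension. A tubular neighbourhood and the Thom isomorphism give a natural map
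\[
 \tau:\Gamma(B;\omega\otimes f^*\cL)\simeq\Gamma(Y,Y\setminus B;\cL)\longrightarrow\Gamma(Y;\cL).
\]
The composite $\res\circ\tau$ is induced by the Euler class $\chi:\omega\to\Q$. Take $\cL=f_!\cE$, and write $\eta$ for the unit $\cE\to f^*f_!\cE$. Then
\[
 \res\circ\tau\eta\simeq\eta\circ\chi:\Gamma(B;\omega\otimes\cE)\longrightarrow\Gamma(B;f^*f_!\cE).
\]
It suffices to show that $\tau\eta$ is an equivalence, and this can be checked over each point $a\in X$. Let $o$ be the orientation system of the fibre $Y_a$. Poincar\'e duality for $B_a$ and $Y_a$ identifies $\tau$ with the map on chains induced by $f$. Up to a shift, it thus identifies $\tau\eta$ with the canonical map
\[
 C_*(B_a;f^*o\otimes\cE)\longrightarrow C_*(Y_a;o\otimes f_!\cE),
\]
which is an equivalence by the projection formula.
\end{proof}

\subsection{Graphs of maps to finite complexes}

For a finite complex a trace replaces the tubular neighbourhood. Let $F$ be a connected finite complex. For $x\in F$ put $\Lambda_x=x_!\Q$, and define local systems on $F$ by
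\[
 \mathcal D_x=\Gamma(F;\Lambda_x),\qquad \mathcal U_x=(\Lambda_x)_x=C_*(\Omega_xF).
\]
The first is the chain-level dualizing object of Klein \cite{Klein}. Restriction to $x$ gives a map $\varepsilon:\mathcal D\to\mathcal U$, and constant loops give $\eta:\Q\to\mathcal U$. The relation between self-intersection and traces used below is familiar from fixed point theory; compare \cite{NS}.

\begin{lemma}\label{lem:trace}
The map $\varepsilon$ factors through $\eta$.
\end{lemma}
\begin{proof}
For a local system $\cM$ put $\cM^\vee_x=\Hom(\cM,\Lambda_x)$, so that $\mathcal D=\Q^\vee$. Since $\cL_x=\Hom(\Lambda_x,\cL)$, composition gives a map
\[
 C_*(F;\cM^\vee\otimes\cL)\longrightarrow\Hom(\cM,\cL).
\]
It is an equivalence for $\cM=\Lambda_y$, and hence for every $\cM$ built from finitely many shifts of such systems. For these $\cM$, let $c_\cM\in H_0(F;\cM^\vee\otimes\cM)$ correspond to the identity. The same reduction to $\Lambda_y$ shows that
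\begin{equation}\label{eq:dual}
 \Hom(\cM^\vee,\cL)\longrightarrow C_*(F;\cL\otimes\cM),\qquad a\longmapsto(a\otimes\id)_*c_\cM,
\end{equation}
is an equivalence. This applies to $\cM=\Q$, which is built from one $\Lambda_y$ for each cell of $F$.

Composition also gives $\cM^\vee\otimes\cM\to\mathcal U$, which is $\varepsilon$ when $\cM=\Q$. The group $H_0(F;\mathcal U)$ has as basis the conjugacy classes of $\pi_1F$, and the image of $c_\cM$ in it is the Hattori--Stallings trace of $\id_\cM$. This trace is additive in cofibre sequences and equals $[1]$ on $\Lambda_y$; see \cite{Stallings}. Hence $\varepsilon_*c_\Q=\chi(F)[1]$, which lies in the image of $\eta_*:H_0(F;\Q)\to H_0(F;\mathcal U)$. By \eqref{eq:dual} and its naturality in $\cL$, there is a map $a:\mathcal D\to\Q$ with $\eta a\simeq\varepsilon$.
\end{proof}

\begin{proposition}\label{prop:graph}
The graph $f:B\to B\times F$ of any map $\varphi:B\to F$ has scalar self-intersection.
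\end{proposition}
\begin{proof}
The restriction of $f_!\cE$ to $\{b\}\times F$ is $\Lambda_{\varphi(b)}\otimes\cE_b$. As $F$ is finite, $\Gamma(F;-)$ commutes with tensoring by a complex. So, naturally in $\cE$, the map $\res$ is obtained by applying $\Gamma(B;-)$ to
\[
 \varphi^*\varepsilon\otimes\id:\varphi^*\mathcal D\otimes\cE\longrightarrow\varphi^*\mathcal U\otimes\cE=f^*f_!\cE .
\]
The unit is $\varphi^*\eta\otimes\id$, and Lemma~\ref{lem:trace} applies.
\end{proof}

\subsection{Proof of the equality theorem}\label{subsec:proofB}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Theorem~\ref{thm:A}, it suffices to show that $e^m=0$ implies $\bar e^{\,m}=0$ for $m\geq3$. In cases (1) and (2) this follows from Propositions~\ref{prop:criterion}, \ref{prop:submanifold} and~\ref{prop:graph}.

In case (3), the category of elements $B$ is the opposite of the orbit category. It has the initial object $G/G$, so $\Gamma(B;-)$ is evaluation there. The system $C$ has homology in degrees $\geq1$, because the fibres are non-empty. Hence $H_1\Gamma(B;f^*C^{\otimes m})=0$, and $H_0\Gamma(Y,B;C^{\otimes m})\to H_0\Gamma(Y;C^{\otimes m})$ is injective.
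\end{proof}

\section{Consequences for topological complexity}\label{sec:TC}

Linear invariants behave well under products and duality. The next two lemmas are local-coefficient forms of results of \cite{FHL,SS,CPV,CKV}.

\begin{lemma}\label{lem:product}
Let $f:B\to Y$ and $f':B'\to Y'$ be maps of spaces with non-empty homotopy fibres. If $Y$ is a finite complex, then $\msecat(f\times f')=\msecat(f)+\msecat(f')$.
\end{lemma}
\begin{proof}
Write $e,e',e''$ for the classes of $f,f',f\times f'$. The pullbacks of $e$ and $e'$ to $Y\times Y'$ vanish on $B\times B'$, so both factor through $e''$. Hence the external product $e^a\boxtimes e'^b$ factors through $e''^{\,a+b}$. As $Y$ is finite,
\[
 \Gamma(Y\times Y';\cL\boxtimes\cL')\simeq\Gamma\bigl(Y';\Gamma(Y;\cL)\otimes\cL'\bigr).
\]
If $e^a\neq0$, a linear functional equal to one on $e^a$ sends this product to $e'^b$. This proves the lower bound.

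For the upper bound, note that $e^{a+1}=0$ exactly when $\Q$ is a retract of a system with a filtration by $a+1$ layers of the form $f_!\cE$. Indeed, the fibre of $e^{a+1}$ has such a filtration. Conversely, $e\otimes\id$ vanishes on each $f_!\cE$, so $e^{a+1}\otimes\id$ vanishes on any system so filtered. The external product of filtrations with $a+1$ and $b+1$ layers has $a+b+1$ layers induced from $B\times B'$.
\end{proof}

\begin{lemma}\label{lem:duality}
If $Y$ is a closed connected oriented $d$-manifold, then $\msecat(f)\leq n$ exactly when $H_d(E;\Q)\to H_d(Y;\Q)$ is onto, where $E$ is the $(n+1)$-fold fibrewise join.
\end{lemma}
\begin{proof}
Poincar\'e duality identifies this map with $H_0\Gamma(Y;H)\to H_0\Gamma(Y;\Q)=\Q$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
The map $\Delta_r$ is the graph of $\Delta_{r-1}:X\to X^{r-1}$. So the equalities in (1) follow from Theorem~\ref{thm:B}(2), and (2) then follows from Lemma~\ref{lem:product}. A map $X\to X'$ of non-zero degree induces a map $X^r\to X'^r$ of non-zero degree, covered by a map of joins. Lemma~\ref{lem:duality} gives (3).

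Symmetrized topological complexity \cite{BGRT} is the equivariant sectional category of $\Delta_2$, for $G=\mathbb Z/2$ exchanging the factors. Its rational version is $\secat_0$ of the corresponding diagram. The map $\Delta_2$ is an equivalence on fixed sets, so $C$ vanishes on the objects of orbit type $G/G$. It is therefore the left Kan extension of its restriction to the objects of free orbit type, which form the Borel construction $(X\times X)_{hG}$. Thus the equivariant complex $\Hom(C,C^{\otimes m})$ is the complex of homotopy invariants of the non-equivariant one. Over $\Q$ it is a direct summand, so the two classes $\bar e^{\,m}$ vanish together. By Theorem~\ref{thm:A}, the equivariant $\relcat_0$ equals $\TC^M_{2,0}(X)$. The equivariant $\secat_0$ lies between $\TC_{2,0}(X)$ and this number.
\end{proof}

\section{The limits of the theorems and the remaining questions}\label{sec:limits}

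\subsection{What cannot be removed}

The relative condition in Theorem~\ref{thm:A} is necessary. Parent's example, recalled in \cite[Section~7.1]{ParentII}, is a map of simply connected rational spaces with $\msecat=2$ and $\secat=3$. Our proof shows where such an example escapes: without the homotopy $f^*\rho\simeq\alpha$, the map $\lambda_\rho$ is not defined on the top cell of the join. Rationalization is necessary too, as Iwase's counterexamples to Ganea's formula show \cite{Iwase}. Our proof uses it in dividing by the lengths of brackets in Lemma~\ref{lem:theta}.

The theorems concern rationalized joins. They give upper bounds for the ordinary invariants when the joins are already fibrewise rational, for instance for a section of a fibration with simply connected rational fibre over an arbitrary base. They do not distinguish the values $0$, $1$ and $2$. Nor do they decide the question of \cite{ParentII} on sections with an arbitrary Poincar\'e duality fibre.

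\subsection{Two questions}

\begin{enumerate}[label=\textup{\arabic*.},leftmargin=*]
\item \emph{Does Corollary~\ref{cor:C}\textup{(1)} hold for finitely dominated spaces?} The proof of Lemma~\ref{lem:trace} needs only that the Hattori--Stallings rank of the cellular chain complex of the universal cover be a multiple of $[1]$. The answer is therefore positive whenever Bass's trace conjecture holds for the fundamental group of $X^{r-1}$.
\item \emph{Is rational equivariant topological complexity linear for finite $G$-complexes?} Theorem~\ref{thm:A} computes its monoidal version and determines the invariant itself to within one. Equality would follow from an equivariant form of Proposition~\ref{prop:graph}.
\end{enumerate}

\end{document}
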